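\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Eigenvector overlap in multichannel scattering]{Distribution of the eigenvector overlap in\\ multichannel chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the Petermann factor, or diagonal eigenvector overlap, of the resonances of a chaotic system with $M$ open channels. The number of channels and their couplings are arbitrary, and time-reversal symmetry may be present or broken. Beyond perturbation theory, this distribution was known only for $M=1$. We first find the exact joint law of an eigenvalue and its overlap for a circular orthogonal or unitary matrix multiplied by an arbitrary diagonal matrix. It is expressed through the partition function of a smaller circular ensemble with a polynomial inserted. We then take the large-$N$ limit and show that it is universal. In particular, it holds for non-Hermitian deformations of rank $M$ of the GOE and the GUE. For ideal coupling and broken time-reversal symmetry, the insertion has a tri-diagonal moment matrix, which also gives the mean off-diagonal overlap for every $M$.
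\end{abstract}

\maketitle

\section{Introduction}

A closed quantum system has an orthonormal basis of eigenstates. When it is coupled to $M$ scattering channels, its levels become resonances, the complex eigenvalues of a non-Hermitian perturbation of rank $M$, and orthogonality is lost. The loss is measured by the eigenvector overlaps of Chalker and Mehlig \cite{CM98}. The diagonal overlap is the squared condition number of the resonance. In optics it is known as the Petermann factor, and it multiplies the quantum-limited linewidth of a laser \cite{Pe79,SFPB00}.

For chaotic systems the closed dynamics is modelled by a random matrix, with Dyson index $\beta=1$ in the presence of time-reversal symmetry and $\beta=2$ in its absence. The distribution of the resonance widths has long been known for all $M$ and all couplings \cite{FS97,SFT99}, see the review \cite{FS03}. The overlaps of Ginibre-type matrices are also well understood, see e.g. \cite{BD20,F18,ATTZ20,ABN,AFS,CXR}.

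Much less is known about the overlaps of resonances. Frahm, Schomerus, Patra and Beenakker \cite{FSPB00,SFPB00} computed the mean Petermann factor for $\beta=2$ and any $M$. Fyodorov and Mehlig \cite{FM02} found the mean diagonal and off-diagonal overlaps for $\beta=2$ and $M=1$. The full distribution of the Petermann factor was obtained by Fyodorov and Osman \cite{FO22} for $\beta=1,2$, again for $M=1$. For several channels, the available distributions are perturbative in the coupling \cite{PSLM09,FS12}. To our knowledge, the distribution for $M\ge2$ has remained open in both classes, and for $\beta=1$ so has its mean.

In this paper we solve this problem. For the mean overlaps we follow the treatment of the symplectic Ginibre ensemble by Akemann, Byun and Noda \cite{ABN}, which builds on \cite{ATTZ20}. There, conditioning on an eigenvalue and weighting by its overlap inserts a polynomial into the law of the remaining matrix. The mean overlap becomes the partition function of the perturbed ensemble, and this can be computed because the insertion couples only a few moments.

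For $\beta=2$ and ideal coupling that scheme applies directly, and it gives the mean overlaps of Subsection~\ref{S_mean}. It rests on a scalar product formula, which is not available for unequal channels or for $\beta=1$. To treat these cases, and to obtain the whole law, we condition on the overlap, by fixing both eigenvectors in a Kac--Rice formula. This also inserts a polynomial, and its partition function is explicit. This leads to the finite-$N$ law in Subsection~\ref{S_exact}. Its scaling limit and the universality of that limit are given in Subsection~\ref{S_limits}.

Several tools come from earlier work. Conditioning on eigenvectors by partial Schur or Kac--Rice formulas was used in \cite{WF08,F18,F25,AFS}. The product formula for truncated unitary matrices is due to Dubach \cite{D21,D23} for $M\ge N$ and for $M=1$. The moment formulas in Lemma~\ref{Lem_moments} come from \cite{FK07,HKSSZ}, and our use of Herglotz functions follows \cite{AW15}.

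\subsection{Preliminaries: overlaps and the two scattering models}

We write $\langle a,b\rangle=a^*b$ and $dA(z)=d^2z/\pi$. Let $z_j$ be simple eigenvalues of a matrix, with right eigenvectors $R_j$ (columns) and left eigenvectors $L_j$ (rows), normalised by $L_jR_j=1$. The overlaps are
\[
\cO_{j,k}:=(L_jL_k^*)(R_k^*R_j).
\]
The Petermann factor of $z_j$ is $\cO_{j,j}\ge1$.

The \emph{Hamiltonian model} is
\begin{equation}\label{Ham}
H=H_0+iV\gamma V^*,\qquad \gamma=\diag(\gamma_1,\dots,\gamma_M),\quad \gamma_c>0 .
\end{equation}
Here $H_0$ is an $N\times N$ random matrix, real symmetric for $\beta=1$ and Hermitian for $\beta=2$. The matrix $V$ is an independent Haar distributed $N\times M$ isometry, real for $\beta=1$ and complex for $\beta=2$. If $H_0$ is a GOE or GUE matrix, one may equally fix $V$. The physical convention uses $H^*$, which has the same Petermann factors.

The \emph{contraction model} of Fyodorov and Sommers \cite{FS00} is
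\begin{equation}\label{Contr}
A=UD,\qquad D=\diag(d_1,\dots,d_N),\quad d_j\ge0,
\end{equation}
where $U$ is a COE matrix for $\beta=1$ and a CUE matrix for $\beta=2$. Writing a COE matrix as $U=\Omega\Omega^{\mathsf t}$ with $\Omega$ Haar unitary, we see that $A$ is unitarily similar to the complex symmetric matrix $\Omega^{\mathsf t}D\Omega$. The non-zero eigenvalues of $A$ are almost surely simple, because their discriminant is real analytic in $U$ and is non-zero for a generic diagonal $U$.

Scattering with transmission coefficients $T_c\in(0,1]$ corresponds to
\begin{equation}\label{channels}
d_c^2=1-T_c\quad(c\le M),\qquad d_j=1\quad(j>M),\qquad g_c:=\frac2{T_c}-1 .
\end{equation}
The coupling is called \emph{ideal} if $g_c=1$ for all $c$.

\section{Main results}\label{Main}

\subsection{Integrable structure at ideal coupling}\label{S_mean}

Let $X$ be an $N\times N$ principal block of a CUE matrix of size $N+M$. Its eigenvalues are the non-zero eigenvalues of the ideally coupled model \eqref{Contr} of size $N+M$, and the overlaps of the two matrices differ only by the factor $z_j\overline z_k$. With respect to $dA$, let $\cD_{1,1}^{(N)}$ and $\cD_{1,2}^{(N)}$ be the densities of the measures
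\[
\E\sum_j\cO_{j,j}\,\delta_{z_j}\qquad\text{and}\qquad \E\sum_{j\ne k}\cO_{j,k}\,\delta_{(z_j,z_k)}
\]
for the matrix $X$. We define
\begin{equation}\label{fpsi}
f_k(q):=\sum_{j=0}^k(k+1-j)\binom{M+j-1}{j}q^j,\qquad \psi_k(q):=(k+1)(1-q)-Mq .
\end{equation}

\begin{thm}[\textbf{Mean overlaps for $M$ ideal channels}]\label{Thm_mean}
Let $N\ge2$ and $M\ge1$. Then $\cD^{(N)}_{1,1}(z)=M(1-|z|^2)^{M-1}f_{N-1}(|z|^2)$, and
\begin{equation}\label{D12}
\begin{split}
\cD_{1,2}^{(N)}(z_1,z_2)&=-\frac{(1-|z_1|^2)^M(1-|z_2|^2)^M}{q^2}\\
&\quad\times\sum_{j,k=0}^{N-2}\Big(\frac{z_2}{z_1}\Big)^j\Big(\frac{\overline z_1}{\overline z_2}\Big)^k f_{j\wedge k}\,\big(\psi_{N-1}f_{j\vee k}-f_{N-1}\psi_{j\vee k}\big),
\end{split}
\end{equation}
where $f$ and $\psi$ are evaluated at $q=z_1\overline z_2$.

Let $z_j=e^{i\zeta_j/N}$ with $y_j=2\im\zeta_j>0$, and put
\[
\omega=-i(\zeta_1-\overline\zeta_2),\qquad \phi(\tau)=\frac1{\Gamma(M)}\int_0^\tau(\tau-u)u^{M-1}e^{-\omega u}\,du .
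\]
Then $N^{-4}\cD^{(N)}_{1,2}(z_1,z_2)$ converges locally uniformly to
\begin{equation}\label{D12lim}
\begin{split}
-(y_1y_2)^M\int_0^1\!\!\int_0^1 &e^{i\tau(\zeta_2-\zeta_1)+i\tau'(\overline\zeta_2-\overline\zeta_1)}\phi(\tau\wedge\tau')\\
&\times\Big[(\omega-M)\phi(\tau\vee\tau')-\big(\omega(\tau\vee\tau')-M\big)\phi(1)\Big]\,d\tau\,d\tau' .
\end{split}
\end{equation}
\end{thm}

\subsection{Joint law of an eigenvalue and its overlap at finite $N$}\label{S_exact}

We now allow an arbitrary matrix $D$ and both values of $\beta$. Let $dv$ be the uniform probability measure on the unit sphere of $\C^N$. We define a measure $\mu_\beta$ on pairs $(v,w)$ of unit vectors, and a measure $\nu_\beta$ on $[0,1]^\beta$, by
\begin{align*}
d\mu_1&=dv\ \text{ with } w=\overline v, & d\nu_1&=\tau_1(1-\tau_1)\,d\tau_1,\\
d\mu_2&=\delta\big(|Dv|^2-|Dw|^2\big)\,dv\,dw, & d\nu_2&=(\tau_1-\tau_2)^2\,d\tau_1\,d\tau_2 .
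\end{align*}
For such a pair we set
\[
r=|Dv|,\qquad s=\frac{|\langle w,Dv\rangle|}{r},\qquad \Lambda=r^2-D^2,\qquad W_\tau=r^2-\tau\Lambda,
\]
and
\begin{equation}\label{Theta}
\Theta_\tau:=\big|\langle w,D\Lambda W_\tau^{-1}v\rangle\big|^2+\frac{\tau(1-\tau)}{r^2}\langle v,\Lambda^2W_\tau^{-1}v\rangle\langle w,\Lambda^2W_\tau^{-1}w\rangle .
\end{equation}

\begin{thm}[\textbf{Exact law for arbitrary singular values}]\label{Thm_exact}
Let $N\ge3$, $\beta\in\{1,2\}$ and $A=UD$. Let $h(r,\cO)\ge0$ be measurable and vanish for $r\in\{0,d_1,\dots,d_N\}$. Then
\begin{equation}\label{exact}
\begin{split}
\E\sum_jh(|z_j|,\cO_{j,j})=\frac{N^\beta(N+1)}2\int&\frac{s^2\,h(r,s^{-2})}{r^{2\beta N+2}(1-s^2)^{1+\beta(N+1)/2}}\\
&\times\bigg[\int\prod_{i=1}^\beta\Theta_{\tau_i}\det W_{\tau_i}\,d\nu_\beta\bigg]d\mu_\beta(v,w).
\end{split}
\end{equation}
\end{thm}

The argument of the eigenvalue is uniform and independent of the rest, by rotation invariance. Averaging \eqref{exact} over $D$ covers all bi-unitarily invariant ensembles, and all complex symmetric ensembles that are invariant under unitary congruence.

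\subsection{Scaling limit and universality}\label{S_limits}

Let $D$ be given by \eqref{channels}. We describe a resonance by its rescaled width and its excess overlap,
\[
y_j=N(1-|z_j|^2),\qquad t_j=\cO_{j,j}-1,
\]
and we write $P_{\beta,N}(y,t)$ for the density of $\frac1N\E\sum_j\delta_{(y_j,t_j)}$.

Let $a$ be uniform on the unit sphere of $\C^M$. Put $b=\overline a$ if $\beta=1$, and let $b$ be an independent copy of $a$ if $\beta=2$. With $s=(1+t)^{-1/2}$, define
\begin{align}
\cS&:=\sum_{c=1}^M\Big[\frac{g_c}2\big(|a_c|^2+|b_c|^2\big)-s\sqrt{g_c^2-1}\,\re(\overline b_ca_c)\Big],\label{S}\\
\vartheta(\lambda)&:=\bigg|s-\sum_{c=1}^M\frac{\sqrt{g_c^2-1}}{g_c+\lambda}\,\overline b_ca_c\bigg|^2+(1-\lambda^2)\sum_{c=1}^M\frac{|a_c|^2}{g_c+\lambda}\sum_{c=1}^M\frac{|b_c|^2}{g_c+\lambda},\\
\Phi(\lambda)&:=e^{-\lambda y/2}\,\vartheta(\lambda)\prod_{c=1}^M\frac{g_c+\lambda}2 .\label{Phi}
\end{align}

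\begin{thm}[\textbf{Law of the Petermann factor for $M$ channels}]\label{Thm_limit}
Fix $\beta\in\{1,2\}$, $M\ge1$ and $g_1,\dots,g_M\ge1$. As $N\to\infty$, the density $P_{\beta,N}$ converges locally uniformly on $(0,\infty)^2$ to
\begin{equation}\label{P}
\begin{split}
P_\beta(y,t)&=\frac\beta4\Big(\frac{y^{M+1}}{\Gamma(M)}\Big)^\beta\frac{(1+1/t)^{\beta M/2+\beta-1}}{t^3}\\
&\quad\times\E_{a,b}\bigg[e^{-\frac\beta2y(1+1/t)\cS}\int\prod_{i=1}^\beta\Phi(1-2\tau_i)\,d\nu_\beta\bigg].
\end{split}
\end{equation}
For $\alpha<2$, the integrals $\int_0^\infty t^\alpha|P_{\beta,N}-P_\beta|\,dt$ tend to zero, locally uniformly in $y>0$.
\end{thm}

Thus the law of the Petermann factor at a given width converges in total variation, and its mean converges as well. The limit has a tail of order $t^{-3}$ for all $M$ and all couplings, so its variance is infinite.

\begin{ex}[Ideal coupling]
If all $g_c=1$, the integrand does not depend on $a,b$. With $I_k=\int_0^1u^{M-1+k}e^{-uy}(1+t-ut)\,du$, formula \eqref{P} becomes
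\begin{align*}
P_1(y,t)&=\frac{y^{M+1}}{4\Gamma(M)}\frac{(1+t)^{M/2-1}}{t^{M/2+3}}\,e^{-y/(2t)}\,(I_1-I_2),\\
P_2(y,t)&=\frac{y^{2M+2}}{\Gamma(M)^2}\frac{(1+t)^{M-1}}{t^{M+4}}\,e^{-y/t}\,(I_0I_2-I_1^2).
\end{align*}
Let $M\to\infty$ with $y/M>1$ fixed. The last factors are polynomials in $t$ of degree $\beta$. Their coefficients are positive and comparable, because $u$ concentrates at $M/y$. Also $(1+1/t)^Me^{-y/t}\le e^{-(y-M)/t}$, with asymptotic equality for $t$ of order $M$. Hence $t/(y-M)$ converges in law to $\beta/(2G)$, where $G$ is gamma distributed with parameter $2$. In this regime time-reversal symmetry halves the Petermann factor.
\end{ex}

We turn to the Hamiltonian model. Fix $E\in\R$ and $m\in\C$ with $\varrho:=\im m/\pi>0$. We assume the following about $H_0$ and its eigenvalues $E_n$.
\begin{itemize}
\item[(A1)] The points $2\pi\varrho N(E_n-E)$ converge in law to the $\mathrm{Sine}_\beta$ process of intensity $1/(2\pi)$.
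\item[(A2)] $\frac1N\Tr(H_0-E-i\eta/N)^{-1}\to m$ in probability, as first $N\to\infty$ and then $\eta\to\infty$.
\end{itemize}
Both hold for the GOE and the GUE with limiting spectrum $[-2,2]$, when $|E|<2$ and $m=\frac12(-E+i\sqrt{4-E^2})$. Here (A1) is classical \cite{Fo10}, and (A2) follows from the bulk local law $\E|\frac1N\Tr(H_0-z)^{-1}-m_{\rm sc}(z)|^2\le C(N\im z)^{-2}+o(1)$, see \cite{BMP22}.

\begin{thm}[\textbf{Universality}]\label{Thm_univ}
Assume \textup{(A1)} and \textup{(A2)}, and let $z_j$ be the eigenvalues of \eqref{Ham}. Set
\[
x_j=2\pi\varrho N(\re z_j-E),\qquad y_j=4\pi\varrho N\im z_j,\qquad g_c=\frac{\gamma_c^{-1}+\gamma_c|m|^2}{2\pi\varrho}.
\]
Then the point process $\sum_j\delta_{(x_j,y_j,\cO_{j,j}-1)}$ on $\R\times(0,\infty)\times[0,\infty)$ converges in law for the vague topology. The limit depends only on $\beta$ and $g_1,\dots,g_M$, and its intensity is $\frac1{2\pi}P_\beta(y,t)\,dx\,dy\,dt$.
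\end{thm}

For $M=1$ this is the quantity studied in \cite{FO22}. We do not treat $\beta=4$, and we obtain the mean off-diagonal overlap only in the setting of Theorem~\ref{Thm_mean}.

The remainder of the paper contains the proofs. Section~\ref{S_ideal} deals with ideal coupling, where the role of the insertion is easiest to see, and proves Theorem~\ref{Thm_mean}. Theorem~\ref{Thm_exact} is proved in Section~\ref{S_finite}, and Theorems~\ref{Thm_limit} and~\ref{Thm_univ} in Section~\ref{S_large}.

\section{Ideal coupling and a tri-diagonal moment matrix}\label{S_ideal}

We label the eigenvalues of $X$ in a uniformly random order. Let $\Delta$ denote the Vandermonde determinant and let
\[
h_k=\int_{|z|<1}|z|^{2k}(1-|z|^2)^{M-1}dA(z)=\frac{k!\,(M-1)!}{(k+M)!}.
\]
The eigenvalue density in the next lemma is that of \cite{ZS00}.

\begin{lem}[\textbf{Product formula}]\label{Lem_product}
The eigenvalues of $X$ have the joint density $|\Delta(z)|^2\prod_j(1-|z_j|^2)^{M-1}/(N!\,h_0\cdots h_{N-1})$. Moreover,
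\[
\E[\cO_{1,1}\mid z]=\prod_{k\ge2}\Xi_k(z_1,z_1),\qquad
\E[\cO_{1,2}\mid z]=-\frac{(1-|z_1|^2)(1-|z_2|^2)}{M|z_1-z_2|^2}\prod_{k\ge3}\Xi_k(z_1,z_2),
\]
where
\[
\Xi_k(z_1,z_2)=1+\frac{(1-z_1\overline z_2)(1-|z_k|^2)}{M(z_1-z_k)(\overline z_2-\overline z_k)} .
\]
\end{lem}

\begin{proof}
The first $N$ columns of the CUE matrix form an isometry $\binom XC$. Its law is proportional to $\delta(X^*X+C^*C-I)$ times Lebesgue measure. The Schur decomposition of $X$ has Jacobian $|\Delta(z)|^2$, and we absorb the Schur basis into $C$. So we may take $X$ upper triangular.

Let $X_k$ be the leading $k\times k$ block, and write the $k$-th column of the isometry as $(\theta_k,z_k,0,c_k)$ with $\theta_k\in\C^{k-1}$ and $c_k\in\C^M$. The earlier columns are orthonormal vectors in $\C^{k-1}\oplus\C^M$. The constraints therefore confine $(\theta_k,c_k)$, with unit Jacobian, to their $M$-dimensional orthogonal complement, and fix its squared length to be $1-|z_k|^2$. This produces the factor $(1-|z_k|^2)^{M-1}$. It also shows that, given $z$ and the earlier columns, $(\theta_k,c_k)$ is uniform on a sphere in that complement. Hence
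\begin{equation}\label{cov}
\E[\theta_k\theta_k^*\mid z,\text{ earlier columns}]=\frac{1-|z_k|^2}M\,(I-X_{k-1}X_{k-1}^*).
\end{equation}

For $j<k$, let $\ell_j$ consist of the first $k-1$ entries of $L_j$. Then $\ell_jX_{k-1}=z_j\ell_j$, and the next entry of $L_j$ is $\ell_j\theta_k/(z_j-z_k)$. By \eqref{cov}, appending this entry multiplies the conditional mean of $\ell_i\ell_j^*$ by $\Xi_k(z_i,z_j)$.

Finally, put $\varsigma=\theta_2/(z_1-z_2)$. Then $R_1=e_1$ and $R_2=e_2-\varsigma e_1$, while $L_1$ and $L_2$ begin with $(1,\varsigma)$ and $(0,1)$. So the product for $\cO_{1,2}$ starts from $-|\varsigma|^2$, whose mean is given by \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_mean}]
Put $q=z_1\overline z_2$ and introduce the weight
\[
\varpi(z)=(1-|z|^2)^{M-1}\Big[(z-z_1)(\overline z-\overline z_2)+\frac{(1-q)(1-|z|^2)}M\Big].
\]
By Lemma~\ref{Lem_product}, each of $z_3,\dots,z_N$ carries this weight times the Christoffel factor $(z_2-z)(\overline z_1-\overline z)$. Let $\mathfrak m=(\int z^j\overline z^k\varpi\,dA)_{j,k=0}^{N-2}$. We absorb the Christoffel factors into the two Vandermonde determinants and apply Andr\'eief's identity. This gives
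\begin{equation}\label{D12adj}
\cD^{(N)}_{1,2}=-\frac{(1-|z_1|^2)^M(1-|z_2|^2)^M}{M\,h_0\cdots h_{N-1}}\,\det\mathfrak m\sum_{j,k=0}^{N-2}z_2^j\,\overline z_1^k\,(\mathfrak m^{-1})_{k,j}.
\end{equation}
In the same way, $\cD^{(N)}_{1,1}(z_1)=(1-|z_1|^2)^{M-1}\det\mathfrak m/(h_0\cdots h_{N-1})$, with $z_2=z_1$ in $\mathfrak m$.

The matrix $\mathfrak m$ is tri-diagonal:
\[
\mathfrak m_{k,k}=\frac{h_{k+1}}{k+1}\big(k+2+(k+M)q\big),\qquad \mathfrak m_{k+1,k}=-z_1h_{k+1},\qquad \mathfrak m_{k,k+1}=-\overline z_2h_{k+1}.
\]
The matrix $J_{j,k}=z_1^{-j}\overline z_2^{-k}\mathfrak m_{j,k}$ is symmetric, with off-diagonal entries $-q^{-k}h_{k+1}$. Its rows correspond to the recurrence
\begin{equation}\label{rec}
(k+1)u_{k+1}=\big(k+2+(k+M)q\big)u_k-(k+M+1)q\,u_{k-1},\qquad k\ge0 .
\end{equation}
Both sequences in \eqref{fpsi} solve \eqref{rec}, with $f_{-1}=0$. For $\psi$ this is immediate. For $f$, put $\epsilon_j=\binom{M+j-1}jq^j$. Then \eqref{rec} is the sum over $j\le k$ of the identities $(j+1)\epsilon_{j+1}=(j+M)q\,\epsilon_j$.

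The three-term recurrence for the leading minors now gives $\det\mathfrak m=f_{N-1}h_1\cdots h_{N-1}$. Since $h_0=1/M$, the formula for $\cD_{1,1}^{(N)}$ follows. The Wronskian $q^{-k}h_{k+1}(f_k\psi_{k+1}-f_{k+1}\psi_k)$ is constant, and at $k=-1$ it equals $q^2$. Therefore
\[
(J^{-1})_{j,k}=\frac{f_j\,(\psi_{N-1}f_k-f_{N-1}\psi_k)}{q^2f_{N-1}},\qquad j\le k .
\]
Substituting into \eqref{D12adj} yields \eqref{D12}. Zeros of $f_{N-1}$ are covered by continuity.

In the scaling limit we have $q=e^{-\omega/N}$. Uniformly in $k\le N$,
\[
N^{-M-1}f_k=\phi(k/N)+o(1),\qquad \psi_k=\omega k/N-M+o(1).
\]
Thus \eqref{D12} is a Riemann sum for \eqref{D12lim}.
\end{proof}

\section{Finite-$N$ analysis}\label{S_finite}

\subsection{Conditioning on both eigenvectors}

Let $z$ be a simple eigenvalue of $A=UD$ with $r=|z|\notin\{0,d_1,\dots,d_N\}$. Let $v$ and $u^*$ be unit right and left eigenvectors, and put $w=(r/\overline z)U^*u$. Then
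\begin{equation}\label{eig}
UDv=zv,\qquad \overline z\,Uw=Dw,\qquad u=Dw/r .
\end{equation}
Hence $|Dv|=|Dw|=r$ and $\cO=s^{-2}$, where $s=|\langle u,v\rangle|=|\langle w,Dv\rangle|/r$. For $\beta=1$, conjugating the first equation shows that we may take $w=\overline v$. We have $s<1$, since otherwise $D^2v=r^2v$.

Let $\Pi$ be the product of the non-zero singular values of $z-A$, and let $\chi$ be the characteristic polynomial of $A$. The map $z-A:v^\perp\to u^\perp$ has determinant of modulus $\Pi$, and the projection $u^\perp\to v^\perp$ has determinant of modulus $s$. Thus
\begin{equation}\label{chiPi}
|\chi'(z)|=s\,\Pi .
\end{equation}

We need one standard distribution. Let $v$ be a uniform unit vector in $\C^n$, and let $w=\overline v$ for $\beta=1$, or let $w$ be an independent copy of $v$ for $\beta=2$. Then $\zeta=\langle w,v\rangle$ has the law of a diagonal entry of the circular ensemble of size $n$, namely
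\begin{equation}\label{zeta}
\frac{\beta(n-1)}2\,(1-|\zeta|^2)^{\beta(n-1)/2-1}\,dA(\zeta).
\end{equation}
For $\beta=1$ this follows from the eigenvalue density of the $2\times2$ real Wishart matrix formed by the real and imaginary parts of a Gaussian vector.

\begin{lem}[\textbf{The overlap law as a polynomial insertion}]\label{Lem_KR}
For $h$ as in Theorem~\ref{Thm_exact},
\[
\E\sum_jh(|z_j|,\cO_{j,j})=\int h(r,s^{-2})\,s^2\,J_\beta\;\E\big[\Pi^{2\beta}\mid v,w\big]\,d\mu_\beta(v,w),
\]
where the expectation on the right is conditioned on \eqref{eig} with $z=r$, and
\[
J_1=\frac1{2\,r^{2N-2}(1-s^2)^{(N-1)/2}},\qquad J_2=\frac1{(N-1)\,r^{4N-6}(1-s^2)^{N-2}} .
\]
\end{lem}

\begin{proof}
We use the Kac--Rice formula for a map $F(\xi)=Ua(\xi)-b(\xi)$ from a manifold of real dimension $2d$ to $\C^d$:
\begin{equation}\label{KR}
\E\sum_{F(\xi)=0}\varphi(\xi,U)=\int p_\xi(0)\,\E\big[\,|\mathrm{Jac}\,F(\xi)|\,\varphi(\xi,U)\bigm|F(\xi)=0\big]\,d\xi .
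\end{equation}
Here $p_\xi$ is the law of $F(\xi)$. For Haar unitary $U$,
\begin{equation}\label{sphere}
p_\xi(0)=\frac{\Gamma(d)}{\pi^d|a|^{2d-2}}\,\delta(|a|^2-|b|^2).
\end{equation}

As \eqref{sphere} is singular, we justify \eqref{KR}. By the area formula, \eqref{KR} is exact if $F=0$ is replaced by $F=\eta$ and both sides are averaged over $\eta$ against an approximate identity. Let $\varphi$ be continuous with compact support in the set where three conditions hold: $\mathrm{Jac}\,F\neq0$; the function $|a|^2-|b|^2$ has no critical zero; and $Ua$ has a continuous density on its sphere near $b$. The sum on the left is then bounded and continuous in $\eta$ near $0$, by the inverse function theorem. The right side converges in polar coordinates. The general case follows by a monotone class argument, since the zeros we count satisfy these three conditions.

First take $F=(UD-z)v$ on $\C\times\C\mathrm P^{N-1}$, using a local choice of unit representatives $v$. The Jacobian at a zero is $|\chi'(z)|^2$, and $\C\mathrm P^{N-1}$ has volume $\pi^{N-1}/\Gamma(N)$. For the CUE we obtain the intensity
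\begin{equation}\label{first}
r^{-2N+2}\,\delta(|Dv|^2-r^2)\,\E\big[\,|\chi'(z)|^2\,(\cdots)\bigm|UDv=zv\big]\,dA(z)\,dv .
\end{equation}
By rotation invariance we may put $z=r$, and the integral of the delta function over $z$ equals one.

For the COE and a unit vector $a$, the law of $Ua$ is invariant under the unitary matrices that fix $\overline a$. Comparing \eqref{zeta} for $\beta=1$ and $\beta=2$, its density with respect to the uniform measure at a point $b$ is $\frac12(1-|a^{\mathsf t}b|^2)^{-(N-1)/2}$. For $a=Dv/r$ and $b=v$ we have $|a^{\mathsf t}b|=s$. Multiplying \eqref{first} by this density and using \eqref{chiPi} proves the case $\beta=1$.

For $\beta=2$, condition on $UDv=rv$. Then $U$ is a Haar unitary map from $(Dv)^\perp$ to $v^\perp$. The map $F(w)=(rU-D)w$ takes values in $v^\perp$, and when $\chi'(r)\neq0$ it has exactly one zero in $\C\mathrm P^{N-1}$. Its Jacobian there is $\Pi^2$, because $(rU-D)^*=U^*(r-A)$. The component of $rUw$ in $v^\perp$ is uniform on the sphere of squared radius $r^2(1-s^2)$, and that of $Dw$ has squared length $|Dw|^2-r^2s^2$. A second application of \eqref{KR}, with $d=N-1$, multiplies \eqref{first} by
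\[
\frac{\delta(|Dw|^2-r^2)}{(N-1)\,r^{2N-4}(1-s^2)^{N-2}}\,\Pi^2\,dw .
\]
Together with \eqref{chiPi}, this proves the case $\beta=2$.
\end{proof}

\subsection{The partition function of the insertion}

\begin{lem}[\textbf{Moments of determinants}]\label{Lem_moments}
Let $\widetilde U$ be a COE or CUE matrix of size $n$. Let $P,Q$ be $n\times n$ matrices with $P$ invertible, and for $\beta=1$ suppose that $P^{\mathsf t}Q$ is symmetric. Then
\[
\E|\det(P-\widetilde UQ)|^{2\beta}=c_{\beta,n}\int\prod_{i=1}^\beta\det\big((1-\tau_i)P^*P+\tau_iQ^*Q\big)\,d\nu_\beta,
\]
where $c_{1,n}=(n+2)(n+3)$ and $c_{2,n}=\frac12(n+1)(n+2)^2(n+3)$.
\end{lem}

\begin{proof}
Factor out $|\det P|^{2\beta}$ and put $B=QP^{-1}$, which is symmetric if $\beta=1$. By the Takagi or singular value decomposition and the invariance of $\widetilde U$, we may assume that $B$ is diagonal and non-negative.

Let $\beta=1$ and expand $\det(I-\widetilde UB)$ in the principal minors of $\widetilde U$. Distinct minors are orthogonal, by invariance under diagonal phases, and their mean square depends only on their size $k$. The $k$-th coefficient of the COE characteristic polynomial has mean square $(k+1)(n+1-k)/(n+1)$, see \cite{HKSSZ}. So each minor has mean square
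\[
\frac{(k+1)!\,(n+1-k)!}{(n+1)!}=c_{1,n}\int_0^1\tau^{k+1}(1-\tau)^{n+1-k}\,d\tau ,
\]
which gives the claim.

The case $\beta=2$ is proved in \cite{FK07}, and can be checked as follows. By the dual Cauchy identity, both sides expand in the Schur functions $s_\lambda(B^2)$, where $\lambda$ has two columns, of lengths $k\ge l$. On the left, orthogonality of characters gives the coefficient $(k-l+1)^2/s_\lambda(1^n)$. On the right, the coefficient is a $2\times2$ determinant of beta integrals. Both equal
\[
\frac{(k-l+1)\,(k+1)!\,(n-k)!\,l!\,(n+1-l)!}{n!\,(n+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_exact}]
We compute the conditional expectation in Lemma~\ref{Lem_KR}. Under the conditioning, $U$ maps $Dv/r$ to $v$ and $w$ to $u$. So it is known on the plane $\cE'=\operatorname{span}(Dv,w)$, whose image is $\cE=\operatorname{span}(v,u)$.

Let $Z$ and $Z'$ be isometries from $\C^{N-2}$ onto $\cE^\perp$ and $\cE'^\perp$. For $\beta=1$ we have $\cE'=\overline\cE$, and we take $Z'=\overline Z$. Then
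\[
U=U_0+Z\widetilde UZ'^*,
\]
where $U_0$ is the known part, and is symmetric for $\beta=1$. By invariance under the unitary matrices fixing $\cE$ pointwise, $\widetilde U$ is a circular ensemble of size $n=N-2$ with the same $\beta$.

\emph{Step 1: reduction to Lemma~\ref{Lem_moments}.} Put $p=\Lambda v$. This vector is non-zero and orthogonal to $v$. For every $x\in\C^N$,
\[
\langle u,(r-A)x\rangle=0,\qquad \langle v,(r-A)x\rangle=\langle p,x\rangle/r .
\]
Hence the component of $(r-A)x$ in $\cE$ has length $|\langle p,x\rangle|/(r\sqrt{1-s^2})$, and it vanishes on $\cX=\{v,p\}^\perp$. Let $Y$ be an isometry from $\C^{N-2}$ onto $\cX$. The map $r-A:v^\perp\to u^\perp$ is block triangular, and so
\begin{equation}\label{Pi}
\Pi^2=\frac{|p|^2}{r^2(1-s^2)}\,|\det(P-\widetilde UQ)|^2,\qquad P=rZ^*Y,\quad Q=Z'^*DY .
\end{equation}

The matrix $P$ is invertible if $\langle p,u\rangle\neq0$. This holds $\mu_\beta$-almost everywhere, because the phases of the coordinates of $v$ are uniform. For $x\in\cX$, the projection of $Dx$ onto $\cE'$ is $rU_0^*x$. For $\beta=1$ it follows that
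\[
P^{\mathsf t}Q=rY^{\mathsf t}DY-r^2Y^{\mathsf t}U_0^*Y
\]
is symmetric. Thus Lemma~\ref{Lem_moments} applies.

\emph{Step 2: evaluation of the determinant.} For $x\in\cX$, the projections of $rx$ onto $\cE$ and of $Dx$ onto $\cE'$ both have squared length $r^2|\langle u,x\rangle|^2/(1-s^2)$. Writing $W=W_\tau$ with $0<\tau<1$, we get
\[
\mathcal M:=(1-\tau)P^*P+\tau Q^*Q=Y^*\Big(W-\frac{r^2}{1-s^2}\,uu^*\Big)Y .
\]
Let $\mathcal G$ denote Gram determinants for the inner product $[x,x']=\langle x,W^{-1}x'\rangle$. Jacobi's identity for complementary minors gives $|p|^2\det(Y^*WY)=\mathcal G(v,p)\det W$. Also, $u^*Y(Y^*WY)^{-1}Y^*u=\mathcal G(v,p,u)/\mathcal G(v,p)$. By the matrix determinant lemma,
\[
|p|^2\det\mathcal M=\Big(\mathcal G(v,p)-\frac{r^2}{1-s^2}\,\mathcal G(v,p,u)\Big)\det W .
\]
In these Gram determinants we may replace $v$ by $\widetilde v=v-\tau p/r^2=Wv/r^2$. We have $[\widetilde v,\widetilde v]=r^{-2}$, $[\widetilde v,p]=0$ and $|[\widetilde v,u]|=s/r^2$. Therefore
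\[
|p|^2\det\mathcal M=\frac{\det W}{1-s^2}\Big(|[p,u]|^2+[p,p]\big(r^{-2}-[u,u]\big)\Big).
\]
Since $u=Dw/r$ and $\langle w,\Lambda w\rangle=0$,
\[
r^{-2}-[u,u]=\frac{1-\tau}{r^2}\langle w,\Lambda W^{-1}w\rangle=\frac{\tau(1-\tau)}{r^4}\langle w,\Lambda^2W^{-1}w\rangle .
\]
Comparing with \eqref{Theta}, we arrive at
\[
\frac{|p|^2}{r^2(1-s^2)}\det\mathcal M=\frac{\Theta_\tau\det W_\tau}{r^4(1-s^2)^2}.
\]
Combining this with \eqref{Pi} and Lemmas~\ref{Lem_KR} and~\ref{Lem_moments} gives \eqref{exact}.
\end{proof}

\section{Large-$N$ asymptotic analysis}\label{S_large}

\subsection{Scaling limit of the joint law}

\begin{proof}[Proof of Theorem~\ref{Thm_limit}]
Let $v',w'\in\C^M$ be the channel components of $v,w$. Put $L=N-M$ and $\xi=\langle w,Dv\rangle$. Under $dv$, the vector $v'$ has the density $\frac{(N-1)!}{(L-1)!}(1-|v'|^2)^{L-1}$ with respect to $dA^{\otimes M}$. We apply \eqref{zeta} to the remaining components. Leaving aside the delta function in $\mu_2$, the joint density of the channel components and $\xi$ is
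\begin{equation}\label{jointB}
\frac{\beta(L-1)}2\Big(\frac{(N-1)!}{(L-1)!}\Big)^\beta\,\mathcal B_+^{\beta(L-1)/2-1},
\end{equation}
where
\[
\mathcal B=(1-|v'|^2)(1-|w'|^2)-\Big|\xi-\sum_{c\le M}d_c\overline w_cv_c\Big|^2 .
\]

The integrand of \eqref{exact} depends only on these variables. It is invariant under a change of phase of $w$, or of $v$ when $\beta=1$. So we may take $\xi=rs>0$ and replace $dA(\xi)$ by $r^2\,d(s^2)$.

The condition $|Dv|^2=|Dw|^2=1-y/N$ means that
\[
v_c=\sqrt{\frac y{NT_c}}\,a_c,\qquad w_c=\sqrt{\frac y{NT_c}}\,b_c
\]
for unit vectors $a,b\in\C^M$. In these variables, the measure on the channel components, including the delta function when $\beta=2$, is
\begin{equation}\label{polar}
N^{\beta-1}\Big(\frac{y^{M-1}}{N^M\Gamma(M)\prod_cT_c}\Big)^\beta dy
\end{equation}
times the law of $(a,b)$. This expresses $P_{\beta,N}$ as an integral over $a,b$ and $\tau$.

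All the following estimates are uniform in $a,b$, in $s\in[0,1]$, in $\tau\in(0,1)$, and in $y$ from a compact subset of $(0,\infty)$. We have $1/T_c=(g_c+1)/2$ and $2d_c/T_c=\sqrt{g_c^2-1}$. Hence
\begin{equation}\label{Bexp}
\mathcal B=1-s^2-\frac yN\,(1-s^2+\cS)+O(N^{-2}).
\end{equation}

On channel $c$, the entries of $\Lambda$ and $W_\tau$ are $T_c$ and $1-\tau T_c$, up to factors $1+O(1/N)$. Off the channels they are $-y/N$ and $1-(1-\tau)y/N$. Put $\lambda=1-2\tau$, so that $(1-\tau T_c)/T_c=(g_c+\lambda)/2$. Substituting in \eqref{Theta}, we find
\begin{equation}\label{Thetalim}
\frac{N^2\,\Theta_\tau\det W_\tau}{r^{2N}\prod_cT_c}\longrightarrow y^2e^{y/2}\,\Phi(\lambda).
\end{equation}
This convergence is uniform up to $\tau=1$ even when some $T_c=1$. Indeed, such a channel does not enter the first term of \eqref{Theta}, and its poles in the second term are cancelled by $(1-\tau)\det W_\tau$.

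By \eqref{Bexp}, for $s<1$,
\[
\frac{\mathcal B_+^{\beta(L-1)/2-1}}{(1-s^2)^{1+\beta(N+1)/2}}\longrightarrow(1-s^2)^{-\beta M/2-\beta-2}\exp\Big(-\frac{\beta y}2-\frac{\beta y\,\cS}{2(1-s^2)}\Big),
\]
locally uniformly. The numerical factors in \eqref{exact}, \eqref{jointB}, \eqref{polar} and \eqref{Thetalim} combine to $(\beta/4+o(1))N$. Finally, $(1-s^2)^{-1}=1+1/t$ and $s^2|d(s^2)|=(1+t)^{-3}dt$. This gives \eqref{P}.

For the last assertion, note that $\cS\ge\min_c(g_c-\sqrt{g_c^2-1})>0$. By \eqref{Bexp}, $\mathcal B\le1-s^2-c/N$ for some $c>0$ and all large $N$. Consequently
\[
P_{\beta,N}(y,t)\le Ct^{-3}(1+1/t)^Ce^{-c'/t}
\]
with $c'>0$, and dominated convergence applies.
\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{Thm_univ}]
We show that the two models have the same limit, and then read off its intensity from Theorem~\ref{Thm_limit}. Put
\[
\kappa_c=\frac{i/\gamma_c-\re m}{\pi\varrho},\qquad \kappa=\diag(\kappa_c),\qquad d_c=\frac{\kappa_c-i}{\kappa_c+i}.
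\]
Then $1-|d_c|^2=2/(g_c+1)$. We use these complex numbers as the channel entries of $D$. The phases do not affect the law of the eigenvalues and overlaps of $UD$, since $U$ and $e^{i\varphi/2}Ue^{i\varphi/2}$ have the same law for every real diagonal $\varphi$.

\emph{Step 1: reduction to an $M\times M$ function.} For $\im\zeta>0$, define in the two models
\begin{align*}
K_N(\zeta)&=\frac{V^*(H_0-z)^{-1}V-\re m}{\pi\varrho},& z&=E+\frac\zeta{2\pi\varrho N},\\
K_N(\zeta)&=i\,V^*\frac{U+z}{U-z}\,V,& z&=e^{i\zeta/N}.
\end{align*}
In the second line, $V$ consists of the first $M$ coordinate vectors. Both are matrix-valued Herglotz functions. By Sylvester's determinant identity, the eigenvalues correspond to the zeros of $\det(K_N-\kappa)$, with multiplicity.

At a simple zero, let $(K_N-\kappa)\alpha=0$ and $\alpha'^*(K_N-\kappa)=0$. The right and left eigenvectors of $H$ are $(H_0-z)^{-1}V\alpha$ and $\alpha'^*V^*(H_0-z)^{-1}$. Those of $UD$ are $U(U-z)^{-1}V\alpha$ and $\alpha'^*V^*(U-z)^{-1}$. In both cases
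\begin{equation}\label{OK}
\cO=\frac{\langle\alpha,\im K_N(\zeta)\,\alpha\rangle\,\langle\alpha',\im K_N(\zeta)\,\alpha'\rangle}{\varepsilon^2\,|\langle\alpha',K_N'(\zeta)\,\alpha\rangle|^2},
\end{equation}
with $\varepsilon=\im\zeta$ for $H$ and $\varepsilon=N\sinh(\im\zeta/N)$ for $UD$. Also $y=2\im\zeta+o(1)$ in both cases.

\emph{Step 2: the common limit.} The spectral measure of $K_N$ has atoms $2N\xi_n\xi_n^*$ at the rescaled eigenvalues of $H_0$, or at the periodically extended rescaled eigenangles of $U$. Here $\xi_n$ is the image under $V^*$ of the $n$-th eigenvector. The $\xi_n^*$ are the rows of a Haar isometry that is independent of the eigenvalues. By (A1) and its classical circular counterpart \cite{Fo10}, these measures converge vaguely in law to
\[
\sigma=\sum_{x\in\mathrm{Sine}_\beta}2\,G_xG_x^*\,\delta_x ,
\]
where the $G_x$ are independent standard Gaussian vectors in $\R^M$ or $\C^M$.

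We claim that $K_N(i\eta)\to iI$ in probability, as first $N\to\infty$ and then $\eta\to\infty$. Given the eigenvalues, the mean of $K_N(i\eta)$ is a scalar $k_N$ times $I$, and its variance is at most $C\im k_N/\eta$, by the second moments of Haar measure. For $H$, we have $k_N\to i$ by (A2). For $UD$, this follows from $k_N=i+\frac{2i}N\sum_{k\ge1}z^k\Tr U^{-k}$, rotation invariance, and the bound \cite{HKSSZ}
\begin{equation}\label{traces}
\E|\Tr U^k|^2\le2k .
\end{equation}

By Harnack's inequality, the functions $K_N$ are therefore tight for locally uniform convergence. Any limit point $K$ is a Herglotz function with spectral measure $\sigma$, and $K(i\eta)\to iI$ in probability. In particular its Herglotz representation has no linear term, and
\begin{equation}\label{K}
K(\zeta)=iI+\lim_{\eta\to\infty}\int\Big(\frac1{x-\zeta}-\frac1{x-i\eta}\Big)\,d\sigma(x)
\end{equation}
in probability. Thus $K_N$ converges in law to the same function $K$ in both models.

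\emph{Step 3: the zeros of $\det(K-\kappa)$ are almost surely simple.} Choose the $M$ points of $\mathrm{Sine}_\beta$ closest to the origin. Condition on everything except the squared lengths $\omega_1,\dots,\omega_M$ of their Gaussian vectors. By \eqref{K}, the function $F=\det(K-\kappa)$ is affine in each $\omega_i$. The coefficient of $\omega_1\cdots\omega_M$ has no zeros in the upper half-plane, because the $M$ vectors are almost surely linearly independent.

Any such $F$ has only simple zeros for almost every $\omega$. We prove this by induction on the number of variables, the case of no variables being trivial. Write $F=F_0+\omega_MF_1$, where by induction $F_1$ has only simple zeros. Each of these is a multiple zero of $F$ for at most one value of $\omega_M$. A multiple zero elsewhere forces $-\omega_M$ to be a critical value of $F_0/F_1$. So only countably many values of $\omega_M$ are exceptional.

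By Hurwitz's theorem and \eqref{OK}, the marked point processes of both models now converge in law to the same functional of $K$. In the contraction model, its law depends only on $\beta$ and the $g_c$.

\emph{Step 4: the intensity.} In the contraction model, $x=N\arg z$ is uniform on $(-\pi N,\pi N)$. By Theorem~\ref{Thm_limit}, the intensities converge vaguely to $\frac1{2\pi}P_\beta\,dx\,dy\,dt$. It remains to show that the number $n_R$ of eigenvalues with $|z_j-1|\le R/N$ is uniformly integrable.

Let $z_0=1+1/N$. Then
\[
\frac{2N}{(R+1)^2}\,n_R\le\sum_j\frac{z_0^2-|z_j|^2}{|z_0-z_j|^2}=\re\Tr\frac{z_0+A}{z_0-A}\le\re\Tr\frac{z_0+U}{z_0-U}+8MN .
\]
The last step holds because $(z_0-A)^{-1}-(z_0-U)^{-1}$ has rank at most $M$ and norm at most $2N$. By \eqref{traces}, the right side is $O(N)$ in $L^2$. Hence $\E n_R^2$ is bounded, which completes the proof.
\end{proof}

\end{document}
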